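\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\MS}{\mathcal{M}_{S}(\Omega)}

\begin{document}

\title[A Short Proof of the Process-Level LDP for Hawkes Processes]{A Short Proof of the Process-Level Large Deviation Principle for Nonlinear Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's process-level large deviation principle for nonlinear Hawkes processes, under the original hypotheses. The model enters through two elementary pointwise estimates on its likelihood. The proof uses no exponential tightness, no ergodic decomposition and no previously known large deviation principle, and it also gives the result in a finer topology.
\end{abstract}

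\maketitle

\section{Introduction and Main Results}

In this paper, we give a new proof of the process-level, or level-3, large deviation principle (LDP) for nonlinear Hawkes processes, which is due to Zhu \cite{Zhu}.

Let $\Omega$ be the space of locally finite subsets of $\mathbb{R}$, with the vague topology and the shifts $\theta_{s}\omega=\omega-s$. Put $N_{t}(\omega)=\#(\omega\cap(0,t])$ and $\omega^{-}=\omega\cap(-\infty,0]$, and let $\F^{s}_{t}$ be the $\sigma$-algebra generated by $\omega\cap(s,t]$. We write $\mu(f)$ for $\int f\,d\mu$. A nonlinear Hawkes process is a simple point process whose intensity at time $s$ is
\begin{equation}\label{dynamics}
\lambda_{s}(\omega)=\lambda\Big(\sum_{\tau\in\omega,\,\tau<s}h(s-\tau)\Big).
\end{equation}
The model goes back to Hawkes \cite{Hawkes} for affine $\lambda(\cdot)$ and to Br\'{e}maud and Massouli\'{e} \cite{Bremaud} in general. Our hypotheses are those of \cite{Zhu}.
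\begin{itemize}
\item The exciting function $h:[0,\infty)\to[0,\infty)$ is continuous, nonincreasing and integrable.
\item The function $\lambda:[0,\infty)\to(0,\infty)$ is nondecreasing and $\alpha$-Lipschitz, and $\lambda(z)/z\to0$ as $z\to\infty$.
\end{itemize}
We set $c=\lambda(0)$. The positivity of $c$ is also used in \cite{Zhu}; without it, the process with empty history has no points.

The excitation at time $0$ due to points of age at least $r\geq0$ is
\[
Z_{r}(\omega)=\sum_{\tau\in\omega,\,\tau\leq-r}h(-\tau).
\]
Put $Z=Z_{0}$ and $\bar h(r)=\int_{r}^{\infty}h(s)ds$. If $Z(\omega)<\infty$, let $P^{\omega}$ be the law on $\Omega$ of the process that equals $\omega^{-}$ up to time $0$ and has intensity \eqref{dynamics} afterwards. It does not explode, since its intensity grows at most linearly with the number of new points. We write $P=P^{\emptyset}$.

Let $\MS$ be the set of shift-invariant probability measures $Q$ on $\Omega$ with $m(Q):=Q(N_{1})<\infty$. The mean measure of such a $Q$ is $m(Q)ds$, so
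\begin{equation}\label{campbell}
Q(Z_{r})=m(Q)\bar h(r)<\infty.
\end{equation}
As in \cite{Zhu}, $\MS$ carries the metric $d(Q,Q')=d_{p}(Q,Q')+|m(Q)-m(Q')|$, where $d_{p}$ is the Prokhorov metric.

A function or a set is \emph{local} if it is $\F^{-r}_{r}$-measurable for some $r<\infty$. The \emph{local topology} on $\MS$ is generated by $m$ and the maps $Q\mapsto Q(f)$ with $f$ bounded and local. It is finer than the topology of $d$. Indeed, an open set $O\subset\Omega$ is a countable union of basic open sets, hence an increasing union of local sets. So $Q_{i}\to Q$ locally implies $\liminf_{i}Q_{i}(O)\geq Q(O)$, which is weak convergence.

Let us review the earlier work. Bordenave and Torrisi \cite{Bordenave} proved the LDP for $N_{t}/t$ in the linear case, and Zhu \cite{ZhuMarkov} treated Markovian nonlinear processes. The level-3 result of \cite{Zhu} follows the program of Donsker and Varadhan \cite{Donsker}. Its lower bound is proved for ergodic measures and extended by the affinity of the entropy. Its upper bound needs a variational formula over predictable integrands, exponential estimates for the periodization error, and three superexponential estimates for tightness. We know of no other proof. Recently, Wang and Zhu \cite{WangZhu} used the result to obtain moderate deviations. Cheng and Wang \cite{Cheng} proved a discrete-time analogue, for bounded rates and under a contraction condition, by tilting an independent sequence.

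Let $\omega_{t}$ be the $t$-periodic extension of $\omega\cap(0,t]$. The empirical measure $R_{t,\omega}\in\MS$ and its unperiodized version $A_{t,\omega}$ are given by
\[
R_{t,\omega}(f)=\frac1t\int_{0}^{t}f(\theta_{s}\omega_{t})ds,\qquad
A_{t,\omega}(f)=\frac1t\int_{0}^{t}f(\theta_{s}\omega)ds.
\]
Each period of $\omega_{t}$ contains $N_{t}$ points. If $f$ is bounded and $\F^{-r}_{r}$-measurable, the two integrands agree for $r\leq s\leq t-r$. Thus
\begin{equation}\label{periodic}
m(R_{t,\omega})=\frac{N_{t}}{t},\qquad
|R_{t,\omega}(f)-A_{t,\omega}(f)|\leq\frac{4r\Vert f\Vert_{\infty}}{t}.
\end{equation}

Write $D(\mu|\nu)_{\Sigma}$ for the relative entropy of $\mu$ with respect to $\nu$ on a $\sigma$-algebra $\Sigma$. For $Q\in\MS$, let $Q^{\omega}$ be a regular conditional distribution of $Q$ given $\F^{-\infty}_{0}$, and define
\[
H(Q)=\int D(Q^{\omega}|P^{\omega})_{\F^{0}_{1}}\,Q(d\omega).
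\]
The two bounds below, in the topology of $d$, are the main theorem of \cite{Zhu}.

\begin{theorem}\label{main}
If $G\subset\MS$ is open and $C\subset\MS$ is closed, then
\begin{align}
\liminf_{t\to\infty}\frac1t\log P(R_{t,\omega}\in G)&\geq-\inf_{Q\in G}H(Q),\label{lower}\\
\limsup_{t\to\infty}\frac1t\log P(R_{t,\omega}\in C)&\leq-\inf_{Q\in C}H(Q).\label{upper}
\end{align}
The level sets $\{H\leq a\}$, $a<\infty$, are compact. The two bounds also hold for sets that are open, respectively closed, in the local topology, provided the events are measurable.
\end{theorem}

Section \ref{lowerbound} contains the lower bound, for which we repeat one long block of $Q$ independently. Section \ref{upperbound} contains the upper bound. There we show that any family of events of probability about $e^{-at}$ contains configurations whose empirical measures converge to some $Q$ with $H(Q)\leq a$. The one tail estimate that this requires is proved in Section \ref{estimate}.

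Several of the ideas are borrowed. Independent blocks are a standard device for random fields; see F\"{o}llmer and Orey \cite{Follmer} and Georgii and Zessin \cite{Georgii}, who also work with local convergence of point processes. Lemma \ref{comparison} is a variant of a likelihood estimate in \cite{Zhu}, and its left half serves as a lower decoupling inequality, in the spirit of \cite{Cuneo}. Lemma \ref{expectation} is the averaging argument of \cite{Donsker}, also used in \cite{Zhu}. Taking a finitely additive limit in a compact product space, and proving countable additivity afterwards, comes from Sanov's theorem in the $\tau$-topology; see \cite{Groeneboom}, \cite{Csiszar} and \cite[Section 6.2]{Dembo}.

The level-1 result of \cite{Zhu} follows at once.

\begin{theorem}
Under $P$, $N_{t}/t$ satisfies the LDP with the good rate function $I(x)=\inf\{H(Q):Q\in\MS,\ m(Q)=x\}$.
\end{theorem}

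\begin{proof}
Apply the contraction principle \cite[Theorem 4.2.1]{Dembo} to the continuous map $m$, and use \eqref{periodic}.
\end{proof}

\section{Lower Bound}\label{lowerbound}

We begin with the textbook facts that both bounds use. Let $\pi_{T}$ be the measure on finite subsets of $(0,T]$ whose restriction to $n$-point sets is Lebesgue measure on $\{0<\tau_{1}<\dots<\tau_{n}\leq T\}$, of mass $T^{n}/n!$, for $n\geq0$. Under $P^{\omega}$, the configuration $\xi$ in $(0,T]$ has the $\pi_{T}$-density
\begin{equation}\label{likelihood}
p_{T}(\xi|\omega)=\exp\Big\{-\int_{0}^{T}\lambda_{s}(\omega^{-}\cup\xi)ds\Big\}\prod_{\tau\in\xi}\lambda_{\tau}(\omega^{-}\cup\xi);
\end{equation}
see \cite[Proposition 7.2.III]{Daley}. This density factors over consecutive intervals. That is the Markov property: for the Hawkes process and $s\geq0$, the conditional law of $\theta_{s}\omega$ given $\F^{-\infty}_{s}$ is $P^{\theta_{s}\omega}$.

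We need two facts on relative entropy \cite[Lemma 1.4.3 and Theorem C.3.1]{Dupuis}. The first is the variational formula
\begin{equation}\label{variational}
D(\mu|\nu)_{\Sigma}=\sup_{g}\{\mu(g)-\log\nu(e^{g})\},
\end{equation}
where $g\geq0$ is bounded and $\Sigma$-measurable. If $\Sigma$ is generated by an increasing sequence of $\sigma$-algebras, martingale convergence under $(\mu+\nu)/2$ allows us to take $g$ measurable for one of them. By \eqref{variational}, the entropy of a mixture of measures $\mu$ is at most the average of their entropies. Taking $g=-\chi_{E}\log\nu(E)$ gives
\begin{equation}\label{entropyineq}
\mu(E)\log\nu(E)\geq-D(\mu|\nu)_{\Sigma}-\log2,\qquad E\in\Sigma.
\end{equation}

The second fact is the chain rule. On a product of two standard Borel spaces, $D(\mu|\nu)$ is the relative entropy of the first marginals plus the $\mu$-average of the relative entropy of the conditional laws. For $Q\in\MS$, put $\tilde Q=\int P^{\omega}Q(d\omega)$. Then
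\begin{equation}\label{chain}
D(Q|\tilde Q)_{\F^{-\infty}_{T}}=\int D(Q^{\omega}|P^{\omega})_{\F^{0}_{T}}\,Q(d\omega)=TH(Q),\qquad T\in\mathbb{N}.
\end{equation}
The first equality is the chain rule at time $0$, since $Q=\tilde Q$ on $\F^{-\infty}_{0}$. Applying it also at times $1,\dots,T-1$ gives $T$ terms. Each equals $H(Q)$, by stationarity and the Markov property.

\begin{lemma}\label{comparison}
Let $Z(\omega)<\infty$ and $\eta\subset\omega^{-}$, and put $u(s)=\sum_{\tau\in\omega^{-}\setminus\eta}h(s-\tau)$. For every finite $\xi\subset(0,T]$,
\[
-\alpha\int_{0}^{T}u(s)ds\leq\log\frac{p_{T}(\xi|\omega)}{p_{T}(\xi|\eta)}\leq\frac{\alpha}{c}\sum_{\tau\in\xi}u(\tau).
\]
\end{lemma}

\begin{proof}
The intensities $\lambda_{s}=\lambda_{s}(\omega^{-}\cup\xi)$ and $\lambda'_{s}=\lambda_{s}(\eta\cup\xi)$ satisfy $c\leq\lambda'_{s}\leq\lambda_{s}\leq\lambda'_{s}+\alpha u(s)$. Hence $0\leq\lambda_{s}-\lambda'_{s}\leq\alpha u(s)$ and $0\leq\log(\lambda_{s}/\lambda'_{s})\leq\alpha u(s)/c$. Insert these bounds in \eqref{likelihood}.
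\end{proof}

For the next two lemmas, fix $Q\in\MS$ with $H(Q)<\infty$ and a number $M$ with $\beta:=Q(Z\leq M)>0$. Let $Q_{M}=Q(\,\cdot\,|Z\leq M)$, so that $Q_{M}\leq Q/\beta$. By \eqref{campbell}, $\beta\to1$ as $M\to\infty$. From now on, $T$ is a positive integer.

\begin{lemma}\label{oneblock}
We have $\limsup_{T\to\infty}\frac1TD(Q_{M}|P)_{\F^{0}_{T}}\leq H(Q)/\beta$.
\end{lemma}

\begin{proof}
Since $Z$ is $\F^{-\infty}_{0}$-measurable, $Q_{M}=\int Q^{\omega}Q_{M}(d\omega)$. Put $u(s)=\sum_{\tau\in\omega^{-}}h(s-\tau)$. By Lemma \ref{comparison} with $\eta=\emptyset$ and by \eqref{chain},
\[
D(Q_{M}|P)_{\F^{0}_{T}}\leq\int D(Q^{\omega}|P)_{\F^{0}_{T}}\,Q_{M}(d\omega)
\leq\frac{TH(Q)}{\beta}+\frac{\alpha}{c}\,Q_{M}\Big(\sum_{\tau\in\omega\cap(0,T]}u(\tau)\Big).
\]
The function $u$ is nonincreasing, with $u(0)=Z(\omega)$ and $u(k)=Z_{k}(\theta_{k}\omega)$. On $\{Z\leq M\}$ we therefore have $u\leq M\wedge Z_{k}(\theta_{k}\omega)$ on $(k,k+1]$. By stationarity, the last expectation is at most
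\[
\frac1\beta\sum_{k=0}^{T-1}Q\big((M\wedge Z_{k})N_{1}\big).
\]
As $Z_{k}\to0$ $Q$-a.s., the terms tend to $0$ by dominated convergence. So the sum is $o(T)$.
\end{proof}

Let $\nu$ be the law of a configuration $\omega\subset(0,\infty)$ whose blocks $\xi_{k}=(\theta_{kT}\omega)\cap(0,T]$, $k\geq0$, are independent, each distributed as $\xi_{0}$ is under $Q_{M}$.

\begin{lemma}\label{manyblocks}
For every $n\geq1$,
\[
\frac1nD(\nu|P)_{\F^{0}_{nT}}\leq D(Q_{M}|P)_{\F^{0}_{T}}+\frac{\alpha m(Q)}{\beta}\int_{0}^{T}\bar h(s)ds.
\]
\end{lemma}

\begin{proof}
Define $P_{*}$ like $\nu$, with $P$ in place of $Q_{M}$. Then $D(\nu|P_{*})_{\F^{0}_{nT}}=nD(Q_{M}|P)_{\F^{0}_{T}}$. By Lemma \ref{comparison},
\[
\log\frac{dP_{*}}{dP}\bigg|_{\F^{0}_{nT}}=\sum_{k=0}^{n-1}\log\frac{p_{T}(\xi_{k}|\emptyset)}{p_{T}(\xi_{k}|\theta_{kT}\omega)}
\leq\alpha\sum_{k=0}^{n-1}\int_{0}^{T}\sum_{\tau\in\omega,\,\tau\leq kT}h(kT+s-\tau)\,ds.
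\]
The mean measure of $\nu$ is at most $m(Q)/\beta$ times Lebesgue measure. So the innermost sum has $\nu$-expectation at most $m(Q)\bar h(s)/\beta$. Integrate the display against $\nu$ and add $D(\nu|P_{*})_{\F^{0}_{nT}}$.
\end{proof}

\begin{theorem}[Lower Bound]\label{lowerthm}
The bound \eqref{lower} holds in the local topology, and hence in the topology of $d$.
\end{theorem}

\begin{proof}
Let $Q\in G$ with $H(Q)<\infty$. Then $G$ contains a set
\[
U=\{Q'\in\MS:|Q'(f)-Q(f)|<2\epsilon\text{ for all }f\in\Phi\},
\]
where $\Phi$ consists of $N_{1}$ and finitely many bounded local functions. After a shift, we may assume that they are all $\F^{0}_{r}$-measurable. For $f\in\Phi$,
\[
|Q_{M}(f\circ\theta_{s})-Q(f)|\leq(\beta^{-1}-1)Q(|f|)+Q(|f\circ\theta_{s}|\chi_{Z>M}).
\]
The functions $f\circ\theta_{s}$ have a common integrable law under $Q$, so they are uniformly integrable. For all large $M$, the right side is therefore at most $\epsilon$ for all $s$ and all $f\in\Phi$. Fix such an $M$.

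By \eqref{periodic} and the ergodic theorem for the independent blocks, $\nu$-a.s.,
\[
R_{t,\omega}(N_{1})\to\frac1T\sum_{k=0}^{T-1}Q_{M}(N_{1}\circ\theta_{k}),\qquad
R_{t,\omega}(f)\to\frac1T\int_{0}^{T}\nu(f\circ\theta_{s})ds
\]
for bounded $f\in\Phi$. The first limit is within $\epsilon$ of $Q(N_{1})$. The second is within $\epsilon+2r\Vert f\Vert_{\infty}/T$ of $Q(f)$, because $\nu(f\circ\theta_{s})=Q_{M}(f\circ\theta_{s})$ for $0\leq s\leq T-r$. Thus $\nu(R_{t,\omega}\in U)\to1$ as $t\to\infty$, for all large $T$.

Now apply \eqref{entropyineq} to the measures $\nu$ and $P$ and the event $\{R_{t,\omega}\in U\}\in\F^{0}_{nT}$, where $n=\lceil t/T\rceil$. By Lemma \ref{manyblocks},
\[
\liminf_{t\to\infty}\frac1t\log P(R_{t,\omega}\in U)\geq-\frac1TD(Q_{M}|P)_{\F^{0}_{T}}-\frac{\alpha m(Q)}{\beta T}\int_{0}^{T}\bar h(s)ds.
\]
Let $T\to\infty$. By Lemma \ref{oneblock} and since $\bar h(s)\to0$, the left side is at least $-H(Q)/\beta$. Finally, let $M\to\infty$.
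\end{proof}

\section{Upper Bound}\label{upperbound}

Fix $\kappa>0$ with $\kappa\bar h(0)\leq\frac12$. Lemma \ref{domination} below, which depends only on \eqref{likelihood}, provides finite measures $\rho_{T}$ on $\F^{0}_{T}$ such that
\begin{equation}\label{dominate}
P^{\omega}\leq e^{\kappa Z(\omega)}\rho_{T}\ \text{ on }\F^{0}_{T},\qquad
\rho_{T}(e^{bN_{T}})<\infty\ \text{ for all }b>0.
\end{equation}
Let $\mathcal{C}_{T}$ be the class of $\F^{-\infty}_{T}$-measurable functions $g$ with $0\leq g\leq b(1+N_{T})$ for some $b$. For $g\in\mathcal{C}_{T}$, put $\Lambda_{g}(\omega)=\log P^{\omega}(e^{g})$ if $Z(\omega)<\infty$, and $\Lambda_{g}(\omega)=0$ otherwise. By \eqref{dominate}, $0\leq\Lambda_{g}\leq\kappa Z+\mathrm{const}$. Hence $A_{t,\omega}(g)$ and $A_{t,\omega}(\Lambda_{g})$ are finite on $\Omega^{+}=\{\omega:\omega\subset(0,\infty)\}$, a set of full $P$-measure.

Call a family $X=(X_{t})_{t>0}$ of real random variables on $\Omega^{+}$ a \emph{test} if $\sup_{t}P(e^{X_{t}})<\infty$.

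\begin{lemma}\label{expectation}
For every $g\in\mathcal{C}_{T}$, the family $X_{t}(\omega)=\frac tTA_{t,\omega}(g-\Lambda_{g})$ is a test.
\end{lemma}

\begin{proof}
Let $Y_{s}=(g-\Lambda_{g})\circ\theta_{s}$. It is $\F^{-\infty}_{s+T}$-measurable, and $P(e^{Y_{s}}|\F^{-\infty}_{s})=1$ by the Markov property. By successive conditioning, $\psi_{s}=\sum_{k\geq0:\,s+kT<t}Y_{s+kT}$ satisfies $P(e^{\psi_{s}})=1$. Since $X_{t}=\frac1T\int_{0}^{T}\psi_{s}ds$, Jensen's inequality gives $P(e^{X_{t}})\leq1$.
\end{proof}

For the next three lemmas, fix $a\in[0,\infty)$ and events $(E_{t})_{t>0}$ with
\begin{equation}\label{heavy}
\limsup_{t\to\infty}\frac1t\log P(E_{t})\geq-a.
\end{equation}

\begin{lemma}\label{net}
There is a net $(t_{i},\omega_{i})$, with $t_{i}\to\infty$ and $\omega_{i}\in E_{t_{i}}\cap\Omega^{+}$, along which every real function of $(t,\omega)$ has a limit in $[-\infty,\infty]$, and such that
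\begin{equation}\label{pass}
\lim_{i}\frac{X_{t_{i}}(\omega_{i})}{t_{i}}\leq a\qquad\text{for every test }X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ be a finite set of tests and $n\geq1$. By Chebyshev's inequality,
\[
P\big(X_{t}>(a+\tfrac1n)t\text{ for some }X\in\mathcal{X}\big)=O(e^{-(a+1/n)t}).
\]
By \eqref{heavy}, this probability is smaller than $P(E_{t})$ for some $t\geq n$. For that $t$, choose $\omega\in E_{t}\cap\Omega^{+}$ with $X_{t}(\omega)\leq(a+\frac1n)t$ for all $X\in\mathcal{X}$. These choices form a net indexed by the pairs $(\mathcal{X},n)$, ordered by inclusion in $\mathcal{X}$ and by size in $n$. Any product of copies of $[-\infty,\infty]$ is compact, so all functions of $(t,\omega)$ converge along one subnet. This subnet satisfies \eqref{pass}.
\end{proof}

Below, $\lim_{i}$ means the limit with $(t,\omega)=(t_{i},\omega_{i})$. Put
\[
\bar m=\lim_{i}\frac{N_{t}}{t},\qquad \ell(f)=\lim_{i}A_{t,\omega}(f).
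\]
The functional $\ell$ is monotone, it is linear where it is finite, and $\ell(1)=1$. For bounded $f$ we have $\ell(f\circ\theta_{s})=\ell(f)$, since the two averages differ by at most $2|s|\Vert f\Vert_{\infty}/t$.

\begin{lemma}\label{limit}
There is $Q\in\MS$ with $m(Q)=\bar m$ and $Q(f)=\ell(f)$ for all bounded local $f$. In particular, by \eqref{periodic}, $R_{t_{i},\omega_{i}}\to Q$ in the local topology.
\end{lemma}

\begin{proof}
Integrating the contribution of each point of $\omega\in\Omega^{+}$ separately, we find
\begin{equation}\label{fubini}
A_{t,\omega}(Z_{r})\leq\bar h(r)\frac{N_{t}}{t},\qquad
A_{t,\omega}(N_{1})\geq\frac{N_{t}-N_{1}}{t}.
\end{equation}
Let $f\in\mathcal{C}_{T}$ be $\F^{0}_{T}$-measurable. By \eqref{dominate}, $\Lambda_{f}\leq\kappa Z+\log\rho_{T}(e^{f})$. Lemma \ref{expectation}, \eqref{pass} and \eqref{fubini} then give
\begin{equation}\label{key}
\lim_{i}\Big(A_{t,\omega}(f)-\frac{N_{t}}{2t}\Big)\leq aT+\log\rho_{T}(e^{f}).
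\end{equation}
For every $b>0$, the constant family $X_{t}=bN_{1}$ is a test, so $\lim_{i}N_{1}/t=0$. Hence $\bar m\leq\ell(N_{1})$ by \eqref{fubini}. For the same reasons, \eqref{key} with $f=N_{1}$ and $T=1$ gives $\bar m/2\leq a+\log\rho_{1}(e^{N_{1}})<\infty$.

Now let $f_{n}\in\mathcal{C}_{T}$ be $\F^{0}_{T}$-measurable functions that decrease pointwise to $0$. Apply \eqref{key} to $qf_{n}$ with $q>0$. Dominated convergence under $\rho_{T}$ yields
\[
q\lim_{n\to\infty}\ell(f_{n})\leq aT+\frac{\bar m}{2}+\log\rho_{T}(\Omega).
\]
Since $q$ is arbitrary,
\begin{equation}\label{continuity}
\lim_{n\to\infty}\ell(f_{n})=0.
\end{equation}

By \eqref{continuity}, the finitely additive set function $B\mapsto\ell(\chi_{B})$ is a probability measure on each $\F^{0}_{T}$. By shift invariance, the same is true on each $\F^{-T}_{T}$. As a measurable space, $\Omega$ is the product over $k\in\mathbb{Z}$ of the standard Borel spaces of finite subsets of $(k,k+1]$. So Kolmogorov's extension theorem gives a shift-invariant probability measure $Q$ on $\Omega$ with $Q(B)=\ell(\chi_{B})$ for all local $B$. Uniform approximation by simple functions gives $Q(f)=\ell(f)$ for bounded local $f$.

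It remains to identify the mean. By \eqref{periodic}, $Q(N_{1}\wedge n)=\lim_{i}R_{t,\omega}(N_{1}\wedge n)\leq\bar m$. Thus
\[
Q(N_{1}\wedge n)\leq\bar m\leq\ell(N_{1})=Q(N_{1}\wedge n)+\ell\big((N_{1}-n)^{+}\big).
\]
The last term tends to $0$ by \eqref{continuity}, so $m(Q)=\bar m<\infty$.
\end{proof}

\begin{lemma}\label{entropy}
The measure $Q$ of Lemma \ref{limit} satisfies $H(Q)\leq a$.
\end{lemma}

\begin{proof}
Let $g\geq0$ be bounded and $\F^{-r_{0}}_{1}$-measurable for some $r_{0}$. Put $\phi=e^{\Lambda_{g}}$ and $K=e^{\Vert g\Vert_{\infty}}$, so that $1\leq\phi\leq K$. We claim that $\ell(\phi)=Q(\phi)$, although $\phi$ need not be local.

For $r\geq r_{0}$, let $\eta=\omega\cap(-r,0]$ and $\phi_{r}(\omega)=\phi(\eta)$. Suppose $Z(\omega)<\infty$. In Lemma \ref{comparison} we have $u\leq Z_{r}(\omega)$, so
\[
p_{1}(\xi|\eta)-p_{1}(\xi|\omega)\leq(1-e^{-\alpha Z_{r}(\omega)})p_{1}(\xi|\eta)\leq\alpha Z_{r}(\omega)p_{1}(\xi|\eta).
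\]
The left side is a difference of probability densities. Its positive and negative parts therefore have the same integral, which is at most $\alpha Z_{r}(\omega)$. Since $g(\omega^{-}\cup\xi)=g(\eta\cup\xi)$, we get
\[
|\phi-\phi_{r}|\leq K\alpha Z_{r}.
\]
This also holds if $Z(\omega)=\infty$, since then $Z_{r}(\omega)=\infty$. The function $\phi_{r}$ is bounded and local, so $\ell(\phi_{r})=Q(\phi_{r})$. By \eqref{campbell} and \eqref{fubini}, $|\ell(\phi)-Q(\phi)|\leq2K\alpha\bar m\bar h(r)$. Letting $r\to\infty$ proves the claim.

By Lemma \ref{expectation} with $T=1$, \eqref{pass}, and Jensen's inequality for $A_{t,\omega}$,
\[
Q(g)=\ell(g)\leq a+\ell(\log\phi)\leq a+\log\ell(\phi)=a+\log Q(\phi)=a+\log\tilde Q(e^{g}).
\]
Taking the supremum over $g$, we conclude from \eqref{variational} and \eqref{chain} that $H(Q)=D(Q|\tilde Q)_{\F^{-\infty}_{1}}\leq a$.
\end{proof}

\begin{theorem}[Upper Bound]
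The bound \eqref{upper} holds in the local topology, and hence in the topology of $d$. The level sets of $H$ are compact for $d$.
\end{theorem}

\begin{proof}
Denote the left side of \eqref{upper} by $-a$; we may assume $a<\infty$. Apply Lemmas \ref{net}--\ref{entropy} to $E_{t}=\{R_{t,\omega}\in C\}$. They give a net in $C$ that converges to some $Q$ with $H(Q)\leq a$. Since $C$ is closed, $Q\in C$, and \eqref{upper} follows.

Next, let $H(Q_{n})\leq a<\infty$ for $n\geq1$. By Theorem \ref{lowerthm}, there are times $s_{1}<s_{2}<\cdots$ tending to infinity such that $E_{s_{n}}=\{d(R_{s_{n},\omega},Q_{n})<1/n\}$ has probability at least $e^{-(a+1/n)s_{n}}$. Put $E_{t}=\emptyset$ for all other $t$. The same three lemmas give a cluster point $Q$ of $(Q_{n})$ with $H(Q)\leq a$. So $\{H\leq a\}$ is compact.
\end{proof}

\section{A Domination Estimate}\label{estimate}

To complete the proof of Theorem \ref{main}, we must establish \eqref{dominate}.

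\begin{lemma}\label{domination}
For all $T,\kappa>0$, there is a finite measure $\rho_{T}$ on $\F^{0}_{T}$ such that $\rho_{T}(e^{bN_{T}})<\infty$ for all $b>0$, and $P^{\omega}\leq e^{\kappa Z(\omega)}\rho_{T}$ on $\F^{0}_{T}$ whenever $Z(\omega)<\infty$.
\end{lemma}

\begin{proof}
Put $\gamma_{n}=\sup_{z\geq0}e^{-\kappa z}\lambda(z+nh(0))^{n}$, and let $\rho_{T}$ have $\pi_{T}$-density $\gamma_{n}$ on $n$-point sets. If $\xi$ has $n$ points, then \eqref{likelihood} gives
\[
p_{T}(\xi|\omega)\leq\lambda(Z(\omega)+nh(0))^{n}\leq e^{\kappa Z(\omega)}\gamma_{n},
\]
which is the domination. Given $\delta>0$, sublinearity provides $L$ such that $\lambda(z)\leq\delta(L+\kappa z)$ for all $z\geq0$. Since $x^{n}\leq n!\,e^{x}$ for $x\geq0$, we get $\gamma_{n}\leq\delta^{n}n!\,e^{L+\kappa nh(0)}$. Therefore
\[
\rho_{T}(e^{bN_{T}})=\sum_{n\geq0}\gamma_{n}e^{bn}\frac{T^{n}}{n!}\leq e^{L}\sum_{n\geq0}\big(\delta Te^{b+\kappa h(0)}\big)^{n},
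\]
and this is finite once $\delta$ is small enough.
\end{proof}

\section{Concluding Remarks}

The three superexponential estimates of \cite{Zhu} ensure that limits of empirical measures are locally finite, are simple, and lose no mean. Here all three properties come from \eqref{continuity}. This is possible because we test against measurable functions, so the limit is constructed directly on the space $\Omega$ of simple configurations. The periodization is compared with the original path only through bounded local functions and the mean, and for these \eqref{periodic} is enough. In the lower bound, the independent blocks obey the law of large numbers whether or not $Q$ is ergodic, so we never need the affinity of $H$.

The proof also separates the roles of the hypotheses. Sublinearity of $\lambda(\cdot)$ is used only in Lemma \ref{domination}, and hence plays no part in the lower bound. The Lipschitz condition and the integrability of $h$ make the remote past negligible, through Lemma \ref{comparison}. The continuity of $h$ is not used.

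\end{document}
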